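\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bang}{\mathord!}
\newcommand{\one}{\mathbf 1}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\rb}[1]{\|#1\|}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\tphi}{\tilde\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}

\title{Exact Confluence and Coherence\\ for the Classical Linear Category}
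\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R.~Hasegawa proved that his rewriting calculus for the free classical linear
category is confluent up to an equivalence that forgets how the units are
used. We remove this equivalence. The calculus as it stands is not confluent,
but it becomes so when some instances of one rule are reversed. No change is
needed if no unit occurs under a negation in the domain or the codomain. The
proof uses a faithful model. It follows that equality in the free classical
linear category is decidable. The problem is \textsc{Tower}-complete, and
\textsc{Pspace}-complete on cut-free derivations.
\end{abstract}

\section{Introduction}

The equations of a type system are often exactly those of a free category.
This explains which equations hold, but it does not tell us how to recognize
them. For multiplicative linear logic the free category is $*$-autonomous, and
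the difficulty lies in its two units. Blute, Cockett, Seely and Trimble decided
its equality by proof nets in which units are attached to wires and the
attachments may be moved \cite{bcst}; see also \cite{hugh,last}. Heijltjes and
Houston showed that the problem is \textsc{Pspace}-complete \cite{heho}. Adding
the exponential gives the classical linear category. There, parts of a proof
can be copied or erased, together with their attachments.

R.~Hasegawa oriented twenty-three defining diagrams of the free classical
linear category and proved weak termination of the resulting calculus
\cite{hase20}. In \cite{hase21} he proved that two normal forms with the same
interpretation in the linear normal functor model are \emph{almost equal}:
their graphs agree once the attachments of units are erased. Confluence and
coherence follow up to this equivalence, and the treatment of the units is left
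open. The equivalence does lose information. The identity and the symmetry of
$\bot\otimes\bot$ are different morphisms \cite{hugh}, yet they are almost
equal and the model identifies them.

This paper settles the problem of the units. Exact confluence turns out to be
false for the calculus as given (Prop.~\ref{counter}). The only cause is the
$\eta$-rule for negation. If we reverse that rule at types containing a unit,
then every morphism $f$ reduces to a morphism $N(f)$, and $f$ equals $g$ if and
only if $N(f)$ and $N(g)$ are congruent (Thm.~\ref{main}). If no unit occurs
under a negation in the domain or the codomain, the original calculus already
has this property. Units may occur anywhere else, and cut formulas are
unrestricted.

As in \cite{hase21}, the proof is semantic, but the model must be changed. We
take the cut-free derivations modulo permutation of rules, and use them as the
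dualizing object of a Chu construction. The interpretation of a morphism,
applied to certain generic elements, returns its derivation. So the model is
faithful. The permutations needed to construct the generic elements are
precisely those that move the attachments of units. No critical pairs of the
twenty-three rules have to be examined.

Remark:
The method has several sources. Reading a normal form off a model goes back to
Berger and Schwichtenberg \cite{besh}, and its presheaf version to \cite{ahs}.
Okada built models of linear logic from cut-free provability \cite{okad}. Atkey
and Kokke did so with the Day and Chu constructions on partial orders,
exponentials included \cite{atko}. Our model is a version of that idea which
keeps track of proofs. It also resembles Hyland's envelope of a polycategory
\cite{hyla,shul}, except that we have no cut operation to start from. The use
of expansion to repair an $\eta$-rule is familiar from \cite{jagh,bcst}.

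There are related results for other systems. Coherence for exponentials without
negation is studied in \cite{bcs}. Ohta and M.~Hasegawa gave a terminating and
confluent calculus for the intuitionistic case \cite{ohha}. De~Carvalho proved
injectivity of the relational model for proof nets with exponentials
\cite{carv}; those nets do not record attachments of units. Di~Guardia and
Laurent compare cut-free proofs up to rule permutations in the
multiplicative-additive fragment with units \cite{dila}. We understand that
they have announced a similar result for the sequent calculus of full linear
logic, and we do not use it.

We obtain coherence in the sense of \cite{bcst}, namely a decision procedure
for equality, with no identification of distinct morphisms. We also determine
its complexity (Cor.~\ref{complexity}).

\section{Rewriting system for the linear category}

We recall the calculus with the numbering of \cite[\S2]{hase21}. Types are
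generated from atomic types $X$ and the units $\one,\bot$ by $\otimes$,
$\parr$, $(-)^*$ and $\bang$. Terms are generated by composition (written
$f;g$), $\otimes$, $\parr$ and $\bang$ from the identities, the isomorphisms of
two symmetric monoidal structures, the linear distribution
$\partial:A\otimes(B\parr C)\to(A\otimes B)\parr C$, and
\[
\begin{array}{lll}
\tau:\one\to A\parr A^*, & \tphi:\bang A\otimes\bang B\to\bang(A\otimes B),
 & \varphi_0:\one\to\bang\one,\\
\gamma:A^*\otimes A\to\bot, & \delta:\bang A\to\bang\bang A,
 & \varepsilon:\bang A\to A,\\
 & d:\bang A\to\bang A\otimes\bang A, & e:\bang A\to\one .
\end{array}
\]
The \emph{congruence} $\equiv$ is generated by the laws of a symmetric linearly
distributive category, functoriality of $\bang$, naturality, associativity and
symmetry of $\tphi$, and coassociativity and cocommutativity of $d$. Let $\cL$
be the category of terms modulo $\equiv$. The following rules may be applied to
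any subterm, modulo $\equiv$. Structural isomorphisms are omitted, and
$\partial'$ is the mirror image of $\partial$.
\[
\begin{array}{rlrl}
(1)&\delta;\delta\Rightarrow\delta;\bang\delta&
(2)&\delta;\varepsilon\Rightarrow1\\
(3)&\delta;\bang\varepsilon\Rightarrow1&
(4)&\delta;d\Rightarrow d;(\delta\otimes\delta)\\
(5)&\delta;\bang d\Rightarrow d;(\delta\otimes\delta);\tphi&
(6)&\delta;e\Rightarrow e\\
(7)&\delta;\bang e\Rightarrow e;\varphi_0&
(8)&d;(e\otimes1)\Rightarrow1\\
(9)&\tphi;\delta\Rightarrow(\delta\otimes\delta);\tphi;\bang\tphi&
(10)&\tphi;\varepsilon\Rightarrow\varepsilon\otimes\varepsilon\\
(11)&\tphi;d\Rightarrow(d\otimes d);(\tphi\otimes\tphi)&
(12)&\tphi;e\Rightarrow e\otimes e\\
(13)&\varphi_0;\delta\Rightarrow\varphi_0;\bang\varphi_0&
(14)&\varphi_0;\varepsilon\Rightarrow1\\
(15)&\varphi_0;d\Rightarrow\varphi_0\otimes\varphi_0&
(16)&\varphi_0;e\Rightarrow1\\
(17)&(\varphi_0\otimes1);\tphi\Rightarrow1&
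(18)&\bang f;\delta\Rightarrow\delta;\bang\bang f\\
(19)&\bang f;\varepsilon\Rightarrow\varepsilon;f&
(20)&\bang f;d\Rightarrow d;(\bang f\otimes\bang f)\\
(21)&\bang f;e\Rightarrow e&
(22)&(\tau_A\otimes1);\partial';(1\parr\gamma_A)\Rightarrow1_A\\
(23)&(1\otimes\tau_A);\partial;(\gamma_A\parr1)\Rightarrow1_{A^*}
\end{array}
\]
Let $z_A$ denote the left side of (23). We also write $\Rightarrow$ for a
finite, possibly empty, sequence of steps, and $\red$ for such a sequence using
only (1)--(22). Reading all rules as equations gives the free classical linear
category. For terms, $f=g$ means equality there.

\begin{proposition}\label{counter}
The calculus is not confluent modulo $\equiv$. The endomorphism
$z_\one\parr z_\one$ of $\one^*\parr\one^*$ reduces both to the identity and to
the symmetry $\bar\sigma$. These have no redexes and are not congruent.
\end{proposition}

\begin{proof}
Let $\rho$ be the right unit isomorphism of $\otimes$, and put
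$k=(\rho^{-1};\gamma_\one):\one^*\to\bot$. By naturality of $\rho$ we have
$\gamma_\one\equiv(k\otimes1);\rho_\bot$. Naturality of $\partial$ and $\rho$
then moves $k$ to the front of $z_\one$, so $z_\one\equiv k;l$ for some
$l:\bot\to\one^*$. The symmetry of $\bot\parr\bot$ is the identity, as $\bot$
is the unit of $\parr$. Hence $h=z_\one\parr z_\one$ satisfies
\[
h;\bar\sigma\;\equiv\;(k\parr k);\bar\sigma_{\bot,\bot};(l\parr l)\;\equiv\;h .
\]
Rule (23) now gives $h\Rightarrow1$ and $h\Rightarrow\bar\sigma$.

Call a term plain if it contains none of
$\tau,\gamma,\tphi,\varphi_0,\delta,\varepsilon,d,e$. A term congruent to a
plain term is plain, and no left side of a rule is plain. So no rule applies to
$1$ or $\bar\sigma$. Interpret plain terms in sets, with $\otimes$ and $\parr$
the product, $\bang$ the identity functor, and every atomic or negated type a
two-element set. This respects $\equiv$ and separates $1$ from $\bar\sigma$.
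\end{proof}

This does not contradict \cite{hase21}, since the two results are almost equal.

\begin{definition}
The \emph{amended calculus} has the rule $1_{A^*}\Rightarrow z_A$ in place of
(23) whenever $A$ contains $\one$ or $\bot$. All other rules, and the other
instances of (23), are unchanged. We write $\Rrightarrow$ for its reduction
sequences.
\end{definition}

It is convenient to let morphisms have several inputs and outputs. A
\emph{signed type} $P$ is $A^+$ or $A^-$, and $\bar P$ has the opposite sign. A
\emph{sequent} $\Gamma$ is a finite set of named \emph{ports}, each with a
signed type. Let $\cL(\Gamma)$ be the set of morphisms from the tensor of the
negative ports to the cotensor of the positive ports. The signed types
\[
(A\otimes B)^+,\qquad(A\parr B)^-,\qquad\one^+,\qquad\bot^-
\]
are \emph{conjunctive}. The \emph{components} of the first are $A^+,B^+$, those
of the second are $A^-,B^-$, and the last two have none. Their opposites are
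\emph{disjunctive}, with the opposite components.

We use the theorem of Cockett and Seely that a symmetric linearly distributive
category is a symmetric polycategory with tensors and cotensors \cite{cose}. It
says the following. A port $P$ of one morphism can be \emph{cut} against a port
$\bar P$ of another. Cuts are associative, have the identities as units, and
commute when made at different ports. For each conjunctive $Q$ with components
$Q_1,\dots,Q_n$ there is $t_Q\in\cL(\bar Q_1,\dots,\bar Q_n,Q)$, and cutting
with $t_Q$ is a bijection
\[
\cL(\Gamma,\bar Q)\;\cong\;\cL(\Gamma,\bar Q_1,\dots,\bar Q_n).
\]
Write $\vee$ for its inverse, and $\wedge(f_1,\dots,f_n)$ for the result of
cutting $f_i\in\cL(\Gamma_i,Q_i)$ into $t_Q$. The structural morphisms of
$\otimes,\parr$ and $\partial$ are obtained from identities by $\wedge$ and
$\vee$.

We give $(A^*)^+$ the single component $A^-$, and $(A^*)^-$ the single
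component $A^+$. For these types, $\vee$ denotes the cut with $\tau_A$ or
$\gamma_A$ that turns the component into the negation. The left sides of (22)
and (23) are the cuts of $\tau_A$ and $\gamma_A$ along $A^*$ and along $A$,
respectively. To precompose several negative ports with a morphism into their
tensor, we merge them by $\vee$ and cut.

All these operations commute when applied at disjoint sets of ports; for the
bijections, apply their inverses, which are cuts. They also preserve
reductions, since they are defined by composition, $\otimes$ and $\parr$.

\section{Derivations}

We use dyadic sequents \cite{andr}, with a term notation close to \cite{wadl}.
A judgment $\Theta\mid\Gamma$ consists of a sequent $\Gamma$ and a finite set
$\Theta$ of reusable \emph{variables} $x:A$. \emph{Derivations} are generated
as follows, where $Q$ is conjunctive and $R$ is disjunctive or a negation.
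\[
\frac{}{\ax(a,b)\vdash\Theta\mid a:P,\ b:\bar P}
\qquad
\frac{\pi_i\vdash\Theta\mid\Gamma_i,\ b_i:Q_i\quad(1\le i\le n)}
     {a[b_1.\pi_1,\dots,b_n.\pi_n]\vdash\Theta\mid\Gamma_1,\dots,\Gamma_n,\ a:Q}
\]
\[
\frac{\pi\vdash\Theta\mid\Gamma,\ b_1:R_1,\dots,b_n:R_n}
     {a(b_1,\dots,b_n).\pi\vdash\Theta\mid\Gamma,\ a:R}
\qquad
\frac{\pi\vdash\Theta,x:A\mid\Gamma}
     {a\langle x\rangle.\pi\vdash\Theta\mid\Gamma,\ a:(\bang A)^-}
\]
\[
\frac{\pi\vdash\Theta\mid\Gamma,\ b:A^-\qquad x:A\in\Theta}
     {x(b).\pi\vdash\Theta\mid\Gamma}
\qquad
\frac{\pi\vdash\Theta\mid b:A^+}
     {a\{b.\pi\}\vdash\Theta\mid a:(\bang A)^+}
\]
We identify $\ax(a,b)$ with $\ax(b,a)$. Bound names may be changed, and are
kept distinct from each other and from free names. The last rule forms a
\emph{box}. Variables can enter a box, but ports cannot. A derivation is
\emph{closed} if $\Theta$ is empty, and \emph{long} if its axioms have atomic
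types. Every type in a derivation is a subformula of a type in its judgment.

A \emph{prefix} is a rule other than a box, with one premise replaced by a
hole. For a binary rule, the other premise is part of the prefix. A prefix
binds certain names in its hole. We write $r.\pi$ for the prefix $r$ filled
with $\pi$.

\begin{definition}
\emph{Permutation equivalence} $\approx$ is the least congruence on derivations
such that $r.s.\pi\approx s.r.\pi$ whenever neither of the prefixes $r,s$ binds
a name that is free in the other.
\end{definition}

The side condition holds exactly when both sides derive the same judgment. A
permutation only rearranges rules, so each equivalence class is finite.

We next read a derivation back as a morphism. Let
$\tphi^{(m)}:\bigotimes_{i=1}^m\bang B_i\to\bang\bigotimes_{i=1}^mB_i$ be the
iterate of $\tphi$, with $\tphi^{(0)}=\varphi_0$ and $\tphi^{(1)}=1$. For
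$f\in\cL(B_1^-,\dots,B_m^-,A^+)$ put
\[
\sF(f)=\tphi^{(m)};\bang f\ \in\
\cL\big((\bang B_1)^-,\dots,(\bang B_m)^-,(\bang A)^+\big).
\]
Let $d^{(n)}:\bang A\to(\bang A)^{\otimes n}$ be the iterate of $d$, with
$d^{(0)}=e$ and $d^{(1)}=1$. Define $\delta^{(k)}:\bang A\to\bang^kA$ by
$\delta^{(0)}=\varepsilon$, $\delta^{(1)}=1$ and
$\delta^{(k+1)}=\delta;\bang\delta^{(k)}$ for $k\ge1$. For a list
$\vec k=(k_1,\dots,k_n)$ put
\[
c_{\vec k}=d^{(n)};(\delta^{(k_1)}\otimes\dots\otimes\delta^{(k_n)}).
\]
Up to congruence, these constructions do not depend on the order or bracketing
of the ports.

An \emph{occurrence} of $x$ is a rule $x(b)$. Its \emph{depth} in $\pi$ is the
number of boxes of $\pi$ around it. For $\pi\vdash\Theta\mid\Gamma$, the
sequent $O(\pi)$ has one port $(\bang^kA)^-$ for each occurrence, of depth $k$,
of a variable $x:A$ in $\Theta$.

\begin{definition}
The \emph{read-back} $\rb\pi\in\cL(O(\pi),\Gamma)$ is defined as follows.
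Axioms give identities, and the rules $a[\cdots]$ and $a(\cdots)$ give $\wedge$
and $\vee$. The morphism $\rb{x(b).\pi}$ is $\rb\pi$, with the port $b$ now
counted in $O$. The morphism $\rb{a\{b.\pi\}}$ is $\sF(\rb\pi)$. Finally,
$\rb{a\langle x\rangle.\pi}$ is $\rb\pi$ precomposed with $c_{\vec k}$ at the
occurrences of $x$, where $\vec k$ lists their depths in $\pi$.
\end{definition}

\begin{lemma}\label{perm}
If $\pi\approx\pi'$, then $\rb\pi\equiv\rb{\pi'}$.
\end{lemma}

\begin{proof}
A permutation changes no depth. If $r$ and $s$ can be permuted, their
operations act at disjoint sets of ports, and neither acts at a port supplied
by the other. Hence they commute.
\end{proof}

An axiom $\ax(a,b)$ of non-atomic type $A$ has an \emph{expansion} $E_A$ with
the same free names. According as $a$ is disjunctive, a negation, or of the
form $(\bang B)^-$, it is
\begin{gather*}
a(a_1,\dots,a_n).\,b[b_1.\ax(a_1,b_1),\dots,b_n.\ax(a_n,b_n)],\\
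a(a_1).\,b(b_1).\,\ax(a_1,b_1),\qquad
a\langle x\rangle.\,b\{b_1.\,x(a_1).\,\ax(a_1,b_1)\}.
\end{gather*}
The read-backs are $\vee(t_Q)\equiv1$, the morphism $z_B$ where $A=B^*$, and
$\bang1\equiv1$. So we have the following.

\begin{lemma}\label{expand}
Expanding an axiom of type $B^*$ changes the read-back by one step of (23) at
$B$, taken backwards. Expanding any other axiom leaves the read-back unchanged
up to congruence.\qed
\end{lemma}

\section{Normalization}

We show that every morphism reduces to a read-back. The argument is Gentzen's
cut elimination, with attention to the direction of each rule. We do not need
the termination theorem of \cite{hase20}.

Let $f\in\cL(B_1^-,\dots,B_m^-,A^+)$, and let $S$ be a set of indices $i$ for
which $B_i$ has the form $\bang C_i$. The \emph{promotion} $\sP_S(f)$ is
$\sF(f)$ precomposed with $\delta$ at the ports in $S$. Its negative ports have
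types $B_i$ for $i\in S$, and $\bang B_i$ otherwise.

\begin{lemma}\label{prom}
Let $p=\sP_S(f)$ have $m$ negative ports.
\begin{enumerate}
\item[(i)] $p;\varepsilon$ reduces by $\red$ to $f$ precomposed with
$\varepsilon$ at the ports outside $S$.
\item[(ii)] $p;d\red d^{\otimes m};(p\otimes p)$ and $p;e\red e^{\otimes m}$.
\item[(iii)] $p;\delta\red\delta^{\otimes m};\sF(p)$.
\item[(iv)] The cut of $\sF(f)$ into a negative port of $\sF(g)$ reduces by
$\red$ to $\sF(h)$, where $h$ is the cut of $f$ into that port of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i)--(iii), first move $\varepsilon,d,e,\delta$ across $\bang f$ by
(18)--(21). Then move them across $\tphi^{(m)}$ by (9)--(12) and induction on
$m$, or by (13)--(16) if $m=0$. At the ports in $S$, finish with (2), (4), (6)
and (1), respectively. In (iii) we obtain $\delta;\bang\delta$ at these ports,
and naturality of $\tphi$ puts the factors $\bang\delta$ inside $\sF$.

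For (iv), naturality of $\tphi$ moves $\bang f$ next to $\bang g$. The two
iterates of $\tphi$ then merge by associativity if $m\ge1$. If $m=0$ and $g$
has another negative port, they merge by (17). In the remaining case the cut is
$\varphi_0;\bang f;\bang g\equiv\sF(f;g)$.
\end{proof}

Call a morphism \emph{cut-free} if it is constructed from identities by
$\wedge$, $\vee$, promotion, and precomposition with $d$, $e$ or $\varepsilon$.

\begin{lemma}\label{cut}
If $f\in\cL(\Gamma,A^+)$ and $g\in\cL(\Delta,A^-)$ are cut-free, their cut
reduces by $\red$ to a cut-free morphism.
\end{lemma}

\begin{proof}
We use induction on $A$, and then on the total size of the two constructions.
The claim is trivial if either morphism is an identity. The only positive port
of a promotion is the one it introduces. So if the last operation of $f$ does
not introduce $A^+$, it commutes with the cut and we use the inner hypothesis.
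Assume that it introduces $A^+$.

Suppose $A$ is not of the form $\bang B$. Then $g$ does not end in a promotion,
so we may likewise assume that its last operation introduces $A^-$. The cut of
$\wedge(f_1,\dots,f_n)$ against $\vee(h)$, on whichever sides they occur, is
congruent to the result of cutting the $f_i$ into $h$. If $A=B^*$, rule (22)
turns the cut into a cut on $B$. In both cases the outer hypothesis applies.

Suppose $A=\bang B$, so that $f=\sP_S(f_0)$. We prove a stronger claim by
induction on the construction of $g$: cutting copies of $f$ into any selected
set of ports $(\bang B)^-$ of $g$ gives a morphism that reduces to a cut-free
one. This is clear if the set is empty or $g$ is an identity. If the last
operation is not a promotion and introduces no selected port, it commutes with
the cuts. Three cases remain. In each, $g_0$ is the premise of the last
operation.

If $d$ or $e$ introduces a selected port, use Lem.~\ref{prom}(ii). We obtain
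$g_0$ cut with one more or one fewer copy of $f$, precomposed with some $d$'s
or $e$'s. The hypothesis for $g_0$ applies.

If $\varepsilon$ introduces a selected port, use Lem.~\ref{prom}(i). We obtain
$g_0$ cut with $f$ at the other selected ports and with $f_0$ at a port $B^-$,
precomposed with some $\varepsilon$'s. Apply the hypothesis for $g_0$, and then
the outer hypothesis for $B$.

If $g=\sP_T(g_0)$, use Lem.~\ref{prom}(iii) at the selected ports in $T$, and
then (iv) at all selected ports. We obtain a promotion of $g_0$ cut with $f$ at
the selected ports in $T$ and with $f_0$ at the other selected ports, which
have type $B^-$ in $g_0$. Apply the hypothesis for $g_0$, and then the outer
hypothesis once for each copy of $f_0$.
\end{proof}

It remains to collect the morphisms $d,e,\delta,\varepsilon$ into the shape
$c_{\vec k}$. Write $\vec k\,\vec l$ for concatenation, and $\vec k+1$ for the
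list with every entry increased by one.

\begin{lemma}\label{struct}
$d;(c_{\vec k}\otimes c_{\vec l})\red c_{\vec k\,\vec l}$, and
$\delta;\bang c_{\vec k}\red c_{\vec k+1};\tphi^{(n)}$ where $n$ is the length
of $\vec k$.
\end{lemma}

\begin{proof}
The first claim is a congruence if both lists are nonempty, and follows from
(8) and cocommutativity otherwise. For the second, we have
$\delta;\bang d^{(n)}\red d^{(n)};\delta^{\otimes n};\tphi^{(n)}$. This is (7)
for $n=0$ and trivial for $n=1$, and it follows for larger $n$ from (5),
naturality of $\tphi$ and induction. Now move the factors $\bang\delta^{(k_i)}$
in front of $\tphi^{(n)}$. The morphism $\delta;\bang\delta^{(k)}$ is
$\delta^{(k+1)}$ if $k\ge1$, and reduces to it by (3) if $k=0$.
\end{proof}

\begin{proposition}\label{norm}
For each $f:A\to B$ we can compute a closed derivation $\pi$ of $A^-,B^+$ such
that $f\red\rb\pi$.
\end{proposition}

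\begin{proof}
All generators are cut-free. For instance, $\delta$ is a promotion of
$1_{\bang A}$, while $\tphi$ and $\varphi_0$ are $\vee(\sP_\emptyset(t_Q))$ for
a tensor or unit $Q$. Cut-free morphisms are closed under $\otimes$, $\parr$
and $\bang$. By Lem.~\ref{cut}, every term therefore reduces to a cut-free one.
It suffices to show that each operation in a cut-free construction, applied to
read-backs of closed derivations, reduces to such a read-back.

This is immediate for identities, $\wedge$ and $\vee$. Precomposing $\rb\pi$
with $e$ gives $\rb{a\langle x\rangle.\pi}$, and precomposing with
$\varepsilon$ at $b$ gives $\rb{a\langle x\rangle.x(b).\pi}$, with $x$ fresh.

For the other operations, observe that a port $a:(\bang C)^-$ of $\pi$ is
introduced by a prefix $a\langle x\rangle$ or by an axiom, outside all boxes.
We may expand the axiom, by Lem.~\ref{expand}. The prefix can then be permuted
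to the bottom. So by Lem.~\ref{perm} we may assume that $\pi$ begins with the
prefixes for any chosen ports of this kind.

To precompose with $d$, write $\pi=a_1\langle x\rangle.a_2\langle y\rangle.\pi'$.
By Lem.~\ref{struct} the result reduces to the read-back of
$a\langle x\rangle.\pi'[x/y]$.

For a promotion, let $\pi$ have ports $b_i:B_i^-$ for $1\le i\le m$ and
$b:C^+$. Let $S=\{1,\dots,r\}$ and
$\pi=b_1\langle x_1\rangle.\cdots.b_r\langle x_r\rangle.\pi'$. Let $\vec k_i$
list the depths of the $n_i$ occurrences of $x_i$ in $\pi'$. By naturality of
$\tphi$, the morphism $\sP_S(\rb\pi)$ is $\tphi^{(m)};\bang\rb{\pi'}$
precomposed with $\delta;\bang c_{\vec k_i}$ for $i\le r$. Lem.~\ref{struct}
turns these factors into $c_{\vec k_i+1};\tphi^{(n_i)}$. The iterates of
$\tphi$ merge by associativity and (17). The result is $\sF(\rb{\pi'})$
precomposed with the $c_{\vec k_i+1}$, which is the read-back of
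\[
a_1\langle x_1\rangle.\cdots.a_m\langle x_m\rangle.\,
a\{b.\,x_{r+1}(b_{r+1}).\cdots.x_m(b_m).\pi'\}.
\]
Here each of $x_{r+1},\dots,x_m$ occurs once, at depth one, and $c_{(1)}=1$.
\end{proof}

\section{Chu model}

A \emph{context} $U$ is a finite list of entries. An entry is a signed type,
standing for a port, or a symbol $\underline A$, standing for a variable of
type $A$. Let $K(U)$ be the set of $\approx$-classes of long derivations of the
corresponding judgment. We suppress reorderings of entries from the notation.

An \emph{operation} $U\to U'$ is a family of functions $K(UW)\to K(U'W)$,
indexed by the contexts $W$. Let $\cC$ be the category of contexts whose
morphisms are the composites of the following operations, each applied to any
part of a context:
\begin{itemize}
\item reorderings of entries;
\item \emph{renamings} $\Theta\to\Theta'$, given by arbitrary type-preserving
functions between lists of variables;
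\item $\vee_R:R_1\cdots R_n\to R$, which adds the prefix $a(b_1,\dots,b_n)$;
\item $\mathsf{bind}:\underline A\to(\bang A)^-$, which adds
$a\langle x\rangle$;
\item $\mathsf{use}:A^-\to\underline A$, which adds $x(b)$ with $x$ fresh;
\item for binary conjunctive $Q$ and $\rho\in K(UQ_2)$, the operation
$\wedge_1(\rho):Q_1\to UQ$ taking $\pi$ to $a[b_1.\pi,b_2.\rho]$, where the
variables of $\pi$ and $\rho$ are kept distinct; and symmetrically
$\wedge_2(\rho)$.
\end{itemize}
Two of these operations commute when they act on disjoint parts of a context.
For two prefixes this is the definition of $\approx$, and for a renaming it is
evident. Hence concatenation makes $\cC$ a symmetric strict monoidal category,
and $K$ is a functor $\cC\to\mathbf{Set}$. For every $c:U\to U'$ we have
\begin{equation}\tag{$\star$}\label{nat}
\wedge_i(c\cdot\rho)=(c\otimes1)\circ\wedge_i(\rho).
\end{equation}
It is enough to check this on the generating operations, and a prefix is moved
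out of the premise $\rho$ by one permutation.

Let $\cV=[\cC,\mathbf{Set}]$, with the Day convolution \cite{day}. It is
complete and symmetric monoidal closed. Its unit is $\cC(\emptyset,-)$.
Elements $v\in V(U)$ and $v'\in V'(U')$ give
$v\otimes v'\in(V\otimes V')(UU')$, and a map out of $V\otimes V'$ is a natural
function of such pairs. The set $(V\multimap V')(U)$ consists of the natural
transformations $V\to V'(-\,U)$.

Our model is the $*$-autonomous category $\cN=\mathrm{Chu}(\cV,K)$
\cite{barr}. We use its description in \cite[\S4]{shul}. An object $Y$ is a
pair $Y_+,Y_-$ in $\cV$ with a pairing
$\langle\,,\rangle:Y_+\otimes Y_-\to K$, and $Y^*$ exchanges the two. The unit
is $(\cC(\emptyset,-),K)$, and $(Y\otimes Z)_+=Y_+\otimes Z_+$. The object
$(Y\otimes Z)_-$ is the pullback of $Z_+\multimap Y_-$ and $Y_+\multimap Z_-$
over $Y_+\otimes Z_+\multimap K$. The cotensor and its unit are defined by
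duality.

To define the exponential, let $\cR$ be the category of lists of variables and
type-preserving functions, and $j:\cR\to\cC$ the renaming functor.
Concatenation is a coproduct in $\cR$, so the Day convolution on
$[\cR,\mathbf{Set}]$ is the cartesian product. As $j$ is symmetric strict
monoidal, the left adjoint $\Lan_j$ of the restriction $j^*$ is symmetric
strong monoidal. The functor $J:\cV\to\cN$ with $JV=(V,V\multimap K)$ is also
symmetric strong monoidal, and it is left adjoint to $Y\mapsto Y_+$. We obtain
a symmetric monoidal adjunction
\[
F=J\circ\Lan_j\ \dashv\ G=j^*(-)_+
\]
between the cartesian closed category $[\cR,\mathbf{Set}]$ and $\cN$. By
Benton's theorem, the comonad $\bang=FG$ of any such adjunction gives a linear
category \cite{bent}. Thus $\cN$ is a classical linear category.

For a list $\Theta$ of variables and $s\in Y_+(\Theta)$, let
$\up s\in(\bang Y)_+(\Theta)$ be the image of $s$ under the unit of the
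adjunction. Let $\up s^k$ be the $k$-fold iterate, with $\up s^0=s$. Let
$\nabla:\Theta\cdots\Theta\to\Theta$ be the renaming that identifies $n\ge0$
copies.

\begin{lemma}\label{formulas}
The positive parts of $\sF(f)$ and $c_{\vec k}$ satisfy
\begin{align*}
\sF(f)(\up{s_1}\otimes\dots\otimes\up{s_m})
 &=\up{f(s_1\otimes\dots\otimes s_m)},\\
c_{\vec k}\up s&=\nabla\cdot(\up s^{k_1}\otimes\dots\otimes\up s^{k_n}).
\end{align*}
\end{lemma}

\begin{proof}
A triangle identity and naturality of the unit give $\varepsilon\up s=s$,
$\delta\up s=\up s^2$ and $(\bang f)\up s=\up{fs}$. Hence
$\delta^{(k)}\up s=\up s^k$. The isomorphism
$FGY\otimes FGZ\cong F(GY\times GZ)$ takes $\up s\otimes\up{s'}$ to
$\up{(is,i's')}$, where $i,i'$ are the inclusions of the two lists of variables
into their concatenation. Under this isomorphism and its nullary version, $d$
and $e$ are the images under $F$ of the diagonal and the terminal map. So
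$d^{(n)}\up s=\nabla\cdot\up s^{\otimes n}$. Likewise $\tphi$ and $\varphi_0$
are the images under $F$ of the monoidal structure of $G$, which takes
$(is,i's')$ to $s\otimes s'$. So
$\tphi^{(m)}(\up{s_1}\otimes\dots\otimes\up{s_m})
=\up{s_1\otimes\dots\otimes s_m}$. The formulas follow.
\end{proof}

Interpret an atomic type by $\sem X_+=\cC(X^-,-)$ and $\sem X_-=\cC(X^+,-)$,
with the pairing that takes the two identities to the axiom. This determines
$\sem A$ and $\sem f$ for all types and terms, and $f=g$ implies
$\sem f=\sem g$. Put $V_{A^+}=\sem A_+$ and $V_{A^-}=\sem A_-$.

For $f\in\cL(P_1,\dots,P_n)$, the interpretation $\sem f$ consists of maps
\[
\hat f:V_{\bar P_1}\otimes\dots\otimes V_{\bar P_n}\to K,
\qquad
f_i:\textstyle\bigotimes_{l\ne i}V_{\bar P_l}\to V_{P_i},
\]
such that $\hat f(v_1,\dots,v_n)=\langle f_i((v_l)_{l\ne i}),v_i\rangle$ for
each $i$. A cut at the $i$-th port of $f$ is computed by substituting $f_i$
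into the other morphism. The component of $t_Q$ at $Q$ takes $(v_1,\dots,v_n)$
to $v_1\otimes\dots\otimes v_n$. The components of $\tau$ and $\gamma$ are
identities.

\section{Generic elements}

For each signed type $P$ we define a \emph{generic element}
$u_P\in V_{\bar P}(P)$. It allows us to turn $v\in V_P(U)$ into a class of
derivations
\[
q(v)=\langle v,u_P\rangle\in K(UP),
\]
naturally in $U$. The definition is by induction on the underlying type.

\begin{enumerate}
\item[(i)] If $P$ is atomic, $u_P$ is the identity in $\cC(P,P)$.

\item[(ii)] If $R$ is disjunctive or a negation, then
$V_{\bar R}=V_{\bar R_1}\otimes\dots\otimes V_{\bar R_n}$. Put
$u_R=\vee_R\cdot(u_{R_1}\otimes\dots\otimes u_{R_n})$.

\item[(iii)] If $Q$ is conjunctive without components, then $V_{\bar Q}=K$. Put
$u_Q=a[\,]$.

\item[(iv)] If $Q$ is conjunctive with two components, then $V_{\bar Q}$ is a
pullback. Let $u_Q$ be the pair of maps
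\[
v_2\mapsto\wedge_1(qv_2)\cdot u_{Q_1}\quad(v_2\in V_{Q_2}),\qquad
v_1\mapsto\wedge_2(qv_1)\cdot u_{Q_2}\quad(v_1\in V_{Q_1}).
\]
They are natural by \eqref{nat}. Pairing the first with $v_1$, or the second
with $v_2$, gives the same class $a[b_1.qv_1,b_2.qv_2]$. So the pair lies in
the pullback, and
\[
q(v_1\otimes v_2)=a[b_1.qv_1,b_2.qv_2].
\]

\item[(v)] Put $w_A=\mathsf{use}\cdot u_{A^-}\in V_{A^+}(\underline A)$ and
$u_{(\bang A)^-}=\mathsf{bind}\cdot\up{w_A}$.

\item[(vi)] We have $V_{(\bang A)^-}=\Lan_jj^*V_{A^+}\multimap K$. By
adjunction, an element over the context $(\bang A)^+$ is a family of functions
$V_{A^+}(\Theta)\to K(\Theta\,(\bang A)^+)$ that commutes with renamings. Let
$u_{(\bang A)^+}$ be the family $v\mapsto a\{b.qv\}$. Thus
\[
q\up v=a\{b.qv\}.
\]
\end{enumerate}

For $f\in\cL(P_1,\dots,P_n)$ put
$\ev(f)=\hat f(u_{P_1},\dots,u_{P_n})\in K(P_1\cdots P_n)$. This depends only
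on $\sem f$.

\begin{proposition}\label{eval}
If $\pi$ is a closed long derivation, then $\ev(\rb\pi)$ is the class of $\pi$.
\end{proposition}

\begin{proof}
We prove more. Let $\pi\vdash\Theta\mid\Gamma$ be long, and suppose that each
variable of $\Theta$ occurs exactly once. The \emph{standard argument} at a
port $P$ of $\Gamma$ is $u_P$. At the port of a variable of type $A$ and depth
$k$ it is $\up{w_A}^k$. We claim that $\widehat{\rb\pi}$, applied to the
standard arguments, is the class of $\pi$ in $K(\Theta\Gamma)$. We use
induction on the number of rules.

For an axiom and for $a[\,]$ the claim holds by definition.

Let $\pi=a(b_1,\dots,b_n).\pi'$. By (ii) and naturality, the value is $\vee_R$
applied to the value for $\pi'$. This is $\pi$. The case $\pi=x(b).\pi'$ is the
same, since $x$ does not occur in $\pi'$ and its argument is
$\mathsf{use}\cdot u_{A^-}$.

Let $\pi=a[b_1.\pi_1,b_2.\pi_2]$. The variables are divided between the
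premises. Let $v_i$ be the component of $\sem{\rb{\pi_i}}$ at $b_i$, applied to
the standard arguments at the other ports. By hypothesis $qv_i$ is the class of
$\pi_i$. The value for $\pi$ is $q(v_1\otimes v_2)$, which is $\pi$ by (iv).

Let $\pi=a\{b.\pi'\}$, and define $v$ from $\pi'$ in the same way, so that $qv$
is the class of $\pi'$. Each depth in $\pi$ is one more than in $\pi'$. By
Lem.~\ref{formulas}, the component of $\sF(\rb{\pi'})$ at $a$ takes the
standard arguments to $\up v$. The value is $q\up v$, which is $\pi$ by (vi).

Let $\pi=a\langle x\rangle.\pi'$, where $x:A$ occurs at the depths
$k_1,\dots,k_n$. Give these occurrences distinct variables, obtaining $\pi''$.
Then $\pi'=\nabla\cdot\pi''$, and the two have the same read-back. By (v) and
Lem.~\ref{formulas},
\[
c_{\vec k}(u_{(\bang A)^-})=\mathsf{bind}\cdot\nabla\cdot
(\up{w_A}^{k_1}\otimes\dots\otimes\up{w_A}^{k_n}).
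\]
The factors on the right are the standard arguments for $\pi''$. By naturality
and the hypothesis, the value is $\mathsf{bind}\cdot\nabla\cdot\pi''$, which is
$\pi$.
\end{proof}

\section{Confluence}

The model determines a long derivation up to permutation. Since we keep rule
(23) in its original direction at unit-free types, we must also be able to undo
the expansions at these types in a unique way.

For $\approx$-classes, write $\pi\rhd\pi'$ if a representative of $\pi$ has a
subderivation $E_A$, with $A$ unit-free, and replacing it by the axiom gives a
representative of $\pi'$. The relation $\rhd$ terminates, since it lowers the
number of rules.

\begin{lemma}\label{eta}
The relation $\rhd$ is confluent.
\end{lemma}

\begin{proof}
Label the rule occurrences, and let permutations carry the labels. A
\emph{pattern} in a derivation $\pi$ is a set $E$ of rule occurrences that are
connected by their names as in some $E_A$ with $A$ unit-free. They need not be
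adjacent. If $A=\bang B$, we require that the box be literally that of $E_A$,
that $x$ have no other occurrence, and that no other box lie between
$a\langle x\rangle$ and this one. Permutations preserve patterns. Any rule of a
pattern determines the others through its names, so distinct patterns are
disjoint.

We define the collapse $\pi/E$. First delete the prefixes of $E$ of the forms
$a(\cdots)$, $b(b_1)$ and $a\langle x\rangle$. If $A$ is a negation, replace
the axiom of $E$ by $\ax(a,b)$. If $A=\bang B$, replace the box by $\ax(a,b)$.
Otherwise $E$ contains a binary rule. Ports cannot enter boxes, so the
subderivation ending in this rule has the form
\[
b[b_1.\,C_1.\ax(a_1,b_1),\ b_2.\,C_2.\ax(a_2,b_2)],
\]
where $C_1,C_2$ are strings of prefixes. Replace it by $C_1.C_2.\ax(a,b)$. The
result is a derivation of the same judgment, and all other patterns remain
patterns in it. We need two facts.

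(a) \emph{Expanding the new axiom of $\pi/E$ gives a derivation equivalent to
$\pi$.} The names bound in $E$ occur only in $E$. So the prefixes of $C_1$ and
$C_2$ can be permuted below the binary rule, and the deleted prefixes can be
permuted upwards until they meet the rest of $E$. No box is in the way.

(b) \emph{If $\pi\approx\pi'$, then $\pi/E\approx\pi'/E$.} Consider one
permutation. If it involves a deleted prefix, the collapses are the same. If it
involves the binary rule of $E$, it moves a prefix between the position just
below that rule and the front of $C_1$ or $C_2$. Such a prefix at the front of
$C_2$ permutes with all of $C_1$, since they belong to different premises. So
the collapses are equivalent. Otherwise the permutation exchanges two rules
outside $E$. Then the collapses differ by the exchange of the same two adjacent
rules, and this is a permutation because both are derivations.

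Now suppose $\pi\rhd\pi_1$ and $\pi\rhd\pi_2$. By (b), $\pi_1\approx\pi/E$ and
$\pi_2\approx\pi/E'$ for patterns $E,E'$ of one representative $\pi$. If
$E=E'$, we are done. Otherwise put $\rho=(\pi/E)/E'$. Expanding an axiom
preserves $\approx$. So by (a), used twice, $\pi$ is equivalent to $\rho$ with
both new axioms expanded. By (b), each of $\pi_1,\pi_2$ is equivalent to $\rho$
with one of them expanded. Hence $\pi_1\rhd\rho$ and $\pi_2\rhd\rho$.
\end{proof}

\begin{definition}
For $f:A\to B$, let $N(f)$ be the read-back of the $\rhd$-normal form of
$\ev(f)$.
\end{definition}

By Lem.~\ref{eta} and \ref{perm}, $N(f)$ is well defined up to congruence, and
it depends only on $\sem f$.

\begin{theorem}\label{main}
Let $f,g:A\to B$ be terms.
\begin{enumerate}
\item[(i)] $N(f)$ is computable from $f$, and $f\Rrightarrow N(f)$.
\item[(ii)] If no unit occurs under a negation in $A$ or $B$, then
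$f\Rightarrow N(f)$ in the original calculus.
\item[(iii)] The following are equivalent: $f=g$ in the free classical linear
category; $\sem f=\sem g$ in $\cN$; $\ev(f)=\ev(g)$; $N(f)\equiv N(g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Prop.~\ref{norm} we have $f\red\rb\pi$ with $\pi$ closed. Repeatedly expand
the axioms whose types contain a unit, until none is left, and call the result
$\pi_1$. By Lem.~\ref{expand}, $\rb\pi\Rrightarrow\rb{\pi_1}$. Expand the
remaining axioms to obtain a long derivation $\pi_2$. Then $\pi_2\rhd^*\pi_1$
and $f=\rb{\pi_2}$. By Prop.~\ref{eval}, $\ev(f)$ is the class of $\pi_2$.

Let $\rho$ be the $\rhd$-normal form of $\pi_2$. It is computable, since the
classes are finite. Lem.~\ref{eta} gives $\pi_1\rhd^*\rho$. By Lem.~\ref{perm}
and \ref{expand}, $\rb{\pi_1}$ reduces to $\rb\rho=N(f)$ by instances of (23)
at unit-free types. These belong to both calculi. This proves (i).

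Reversed rules were used only between $\pi$ and $\pi_1$, at axioms of a type
$C^*$ with a unit in $C$. Such a type is a subformula of $A$ or $B$. This
proves (ii).

In (iii), each condition implies the next by construction. The last implies the
first by (i).
\end{proof}

Some reduction steps can be undone; for example, (20) is a loop when $f$ is an
identity. We therefore call a term \emph{normal} if each of its reducts reduces
back to it.

\begin{corollary}
The amended calculus is Church--Rosser modulo $\equiv$: two terms are equal if
and only if they have a common reduct. The term $N(f)$ is normal, and every
normal term equal to $f$ is mutually reducible with it. The same holds for the
original calculus on the terms $A\to B$, provided that no unit occurs under a
negation in $A$ or $B$.
\end{corollary}

\begin{proof}
Every term equal to $f$ reduces to $N(f)$. In particular, every reduct of
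$N(f)$ does.
\end{proof}

For arbitrary types, rule (23) is the only obstruction in the original
calculus.

\begin{corollary}
If $f=g$, there are terms $f',g',h$ such that $f\red f'$, $g\red g'$, and $h$
reduces to both $f'$ and $g'$ by (23) alone.
\end{corollary}

\begin{proof}
Take $f'$ and $g'$ from Prop.~\ref{norm}, and let $h$ be the read-back of
$\ev(f)$. The proof of Thm.~\ref{main} shows that the full expansions of both
derivations lie in the class $\ev(f)$.
\end{proof}

Finally we measure the cost of coherence. The class \textsc{Tower} consists of
the problems solvable in time bounded by a tower of exponentials of elementary
height. Completeness for it refers to elementary reductions.

\begin{corollary}\label{complexity}
Equality in the free classical linear category is decidable. It is
\textsc{Pspace}-complete for morphisms given by closed derivations, and
\textsc{Tower}-complete for morphisms given by terms.
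\end{corollary}

\begin{proof}
The full expansion of a derivation has polynomial size. By Prop.~\ref{eval} and
Lem.~\ref{perm}, two closed long derivations have equal read-backs if and only
if they are related by $\approx$. Permutations preserve the number of rules, so
we can guess a sequence of them in polynomial space and apply Savitch's
theorem. Heijltjes and Houston proved that permutation equivalence of cut-free
proofs built from the rules for $\one,\bot,\otimes,\parr$ is
\textsc{Pspace}-hard \cite{heho}. Their proofs and permutations are ours, for
sequents of positive ports built from these four symbols.

For terms, allow cuts in the constructions of \S4, and let $s$ be the number of
symbols in a construction, sequents included. A term translates into such a
construction of polynomial size. Take a topmost cut whose type has maximal
size. Apply the proof of Lem.~\ref{cut} to it, leaving cuts on smaller types in
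place; these commute with it as binary rules do. Copying occurs only in the
case $\bang B$. There, each operation of $g$ gives rise to at most $s$ copies
of $f$ or $f_0$, and $O(s^2)$ other operations. So the new size is polynomial
in $s$. Removing all cuts of maximal size, from the top down, costs at most a
double exponential. The number of sizes of cut types to be treated is bounded
by the initial value of $s$. The rest of Prop.~\ref{norm} is polynomial on
derivations. Hence the problem is in \textsc{Tower}.

It is \textsc{Tower}-hard to decide whether a closed simply typed
$\lambda$-term of type $o\to o\to o$ is $\beta$-equal to $\lambda xy.x$
\cite{stat,nguy}. If it is not, it is $\beta$-equal to $\lambda xy.y$. Girard's
translation, which takes $A\to B$ to $(\bang A)^*\parr B$, is computable in
elementary time and takes $\beta$-equal terms to equal morphisms. The two
projections have different translations, since their long derivations use
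different variables and permutations preserve this. So the problem is
\textsc{Tower}-hard.
\end{proof}

Prop.~\ref{counter} shows that the hypothesis of Thm.~\ref{main}(ii) cannot be
dropped. We have not determined the smallest set of instances of (23) that must
be reversed. Our reductions to $N(f)$ follow a particular strategy, and we make
no claim about the termination of other strategies.

\end{document}
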